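\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Optimal regularity for the normalized $p$-Laplacian]{Optimal gradient regularity for the normalized $p$-Poisson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscosity solutions of $-\Delta_p^Nu=f$ with $f\in L^q$, $q>n$. We determine the optimal modulus of continuity of $Du$ for every such $q$, in the plane for all $p>1$ and in every dimension for $p$ close to $2$. In these cases, if $p>2$ and $q$ is large, solutions attain exactly the H\"older exponent of Iwaniec and Manfredi. For arbitrary $n$ and $p$, we show that every H\"older estimate for gradients of $p$-harmonic functions with exponent below $1-n/q$ passes to the inhomogeneous equation up to a power of a logarithm.
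\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the best possible interior estimates for the gradient of solutions to
\begin{equation}\label{eq}
-\Delta_p^Nu=f\qquad\text{in }\Omega\subset\R^n,
\end{equation}
where $n\ge2$, $1<p<\infty$ and
\[
\Delta_p^Nu=\Delta u+(p-2)\Delta_\infty^Nu,\qquad \Delta_\infty^Nu=|Du|^{-2}\langle D^2u\,Du,Du\rangle .
\]
The equation describes tug-of-war games with noise and a running payoff \cite{PS}. It is uniformly elliptic, but its coefficients are discontinuous at the critical points of $u$. Throughout, $n<q\le\infty$ and
\[
\sigma:=1-\frac nq .
\]

Attouchi, Parviainen and Ruosteenoja \cite[Theorem 1.3]{APR} proved that $u\in C^{1,\min(\alpha_0-\xi,\sigma)}_{\rm loc}$ for every $\xi\in(0,\alpha_0)$, where $\alpha_0$ is the optimal exponent in the a priori estimate for $p$-harmonic functions. They assume that $q=\infty$, or that $p>2$ and $q>\max(n,p/2)$. Banerjee and Munive \cite{BM} obtained a $C^{1,\alpha}$ estimate, with an unspecified exponent, for all $p>1$ and $q>n$. Our goal is to remove the loss $\xi$, with no restriction on $q>n$.

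Iwaniec and Manfredi \cite{IM} showed that the regularity of planar $p$-harmonic functions is governed by
\[
\alpha_p:=\frac{p+\sqrt{p^2+12p-12}}{6(p-1)},
\]
which is less than $1$ precisely when $p>2$. We put $\alpha_*:=\min(\alpha_p,1)$ and, for $0<r\le1$,
\begin{equation}\label{omega}
\omega(r):=\begin{cases}
r^{\min(\alpha_*,\sigma)}&\text{if }\sigma\ne\alpha_*,\\
r^{\alpha_*}\big(\log\frac er\big)^{1-1/q}&\text{if }\sigma=\alpha_*.
\end{cases}
\end{equation}

\begin{theorem}\label{thm1}
For each $n\ge3$ there is $\eps_n>0$ with the following property. Assume that $n=2$ and $1<p<\infty$, or that $n\ge3$ and $|p-2|<\eps_n$. Let $n<q\le\infty$, $f\in C(\Omega)\cap L^q(\Omega)$, and let $u$ be a bounded viscosity solution of \eqref{eq}. Then for $\Omega'\subset\subset\Omega$ and $x,y\in\Omega'$ with $0<|x-y|\le1$,
\begin{equation}\label{main}
|Du(x)-Du(y)|\le C\big(\|u\|_{L^\infty(\Omega)}+\|f\|_{L^q(\Omega)}\big)\,\omega(|x-y|),
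\end{equation}
where $C=C(n,p,q,\Omega,\Omega')$. The modulus $\omega$ is optimal for every $q$.
\end{theorem}

For instance, a planar solution with bounded $f$ is of class $C^{1,\alpha_p}_{\rm loc}$ if $p>2$, and has a log-Lipschitz gradient if $p\le2$. The continuity of $f$ can be dispensed with, see Remark \ref{measurable}.

To our knowledge, the planar endpoint estimate is new even for $f=0$ unless $p$ is close to $2$. The result of \cite{IM} is qualitative. Uniform estimates at every order below the optimal one are due to Sobral, Teixeira and Urbano \cite{STU} for $p>2$, and to Manfredi, Sobral, Teixeira and Urbano \cite{MSTU} for $p<2$. The latter authors ask about the endpoint in \cite[Remark 1.2(i)]{MSTU}, and Corollary \ref{planar} answers their question for all $p<2$. Oh \cite{Oh}, building on work of Lee and Lee \cite{LL}, reached the endpoint for $p$-harmonic functions when $p>2$ is close to $2$ in any dimension, and when $p<2$ is close to $2$ in the plane.

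Theorem \ref{thm1} follows from a criterion valid for all $n$ and $p\neq2$. Let $U=U(x_1,x_2)$ be the homogeneous $p$-harmonic function of degree $1+\alpha_p$ recalled in Section \ref{profile}, and let
\[
\cP:=\{x\mapsto aU(Ox):\ a\ge0,\ O\in O(n)\}.
\]
Consider the following Liouville property.
\begin{itemize}
\item[(L)] Every $p$-harmonic function $h$ in $\R^n$ with $h(0)=0$, $Dh(0)=0$ and $h(x)=O(|x|^{1+\alpha_*})$ as $|x|\to\infty$ belongs to $\cP$.
\end{itemize}
For $p<2$ the function $U$ grows faster than quadratically, so (L) then asserts that $h=0$.

\begin{theorem}\label{thm2}
Let $n\ge2$ and $p\ne2$, and assume \emph{(L)}. Then \eqref{main} holds for every $n<q\le\infty$.
\end{theorem}

We prove (L) in the plane, and in every dimension for $p<2$ close to $2$. For $n\ge3$ and $p>2$ close to $2$ we take it from the preprint \cite{Oh}. This is the only part of our results that relies on an unpublished work.

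The compactness method of \cite{APR} loses a constant factor at each step of the iteration, and this is the source of $\xi$. We show instead that, at the scales where $u$ has the critical size, its distances to $\cP$ form a summable sequence. Deducing this from the linearized equation is an idea from the theory of minimal surfaces, due to Allard and Almgren \cite{AA} and, for cylindrical cones, to Simon \cite{Si}. Here the linearized equation degenerates on the subspace $\{x_1=x_2=0\}$. We rule out concentration there by a barrier built from suprema of $U$ over small discs, a device that goes back to Caffarelli \cite{Ca}.

For general $n$ and $p$ the optimal exponent of $p$-harmonic functions is unknown. Our last theorem does not require its value.

\begin{theorem}\label{thm3}
Let $n\ge2$, $1<p<\infty$ and $n<q\le\infty$. Let $\alpha_0\in(0,1)$ be such that all $p$-harmonic functions in $B_1$ satisfy
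\begin{equation}\label{apriori}
[Dh]_{C^{0,\alpha_0}(B_{1/2})}\le C_0\|h\|_{L^\infty(B_1)}.
\end{equation}
Then \eqref{main} holds with $\omega$ replaced by
\[
\omega_0(r):=\begin{cases}
r^{\sigma}&\text{if }\sigma<\alpha_0,\\
r^{\alpha_0}\exp\Big(M\sqrt{\log\frac er}\Big)&\text{if }\sigma=\alpha_0,\\
r^{\alpha_0}\big(\log\frac er\big)^{M}&\text{if }\sigma>\alpha_0.
\end{cases}
\]
Here $M=M(n,p,q,\alpha_0,C_0)$, and $C$ now depends also on $\alpha_0$ and $C_0$.
\end{theorem}

The proof uses an approximation by $p$-harmonic functions with a power rate, which allows the iteration to take much longer steps. We have not been able to remove the logarithm for all $n$ and $p$, and we do not know whether (L) always holds.

Section \ref{sec2} contains the notation and some basic estimates. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}. The Liouville theorems are in the appendices.

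\section{Preliminaries}\label{sec2}

Fix a finite exponent $m$ with $n<m<q$. Constants $c,C>0$ depend only on $n,p,q,m$ unless stated otherwise. For $\xi\ne0$ let
\[
A(\xi):=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad \cA(\xi):=\{A(\xi)\},
\]
and let $\cA(0):=\{A(e):|e|=1\}$. The graph of $\cA$ is closed, and
\begin{equation}\label{Alip}
|A-A(\xi)|\le C\min\Big(1,\frac{|\eta|}{|\xi|}\Big)\qquad\text{for }\xi\ne0,\ A\in\cA(\xi+\eta).
\end{equation}
We write $\mathcal M^-(X)$ for the infimum of $\tr(AX)$ over symmetric matrices $A$ with eigenvalues between $\min(1,p-1)$ and $\max(1,p-1)$.

\begin{definition}
Let $u,f\in C(\Omega)$. We call $u$ a viscosity supersolution of \eqref{eq} if, whenever $\varphi\in C^2$ and $u-\varphi$ has a local minimum at $x$, there is $A\in\cA(D\varphi(x))$ with $-\tr(AD^2\varphi(x))\ge f(x)$. Subsolutions are defined with local maxima and the opposite inequality. A solution is both a subsolution and a supersolution.
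\end{definition}

This agrees with \cite[Definition 2.1]{APR}. For $f=0$ the solutions are exactly the weak solutions of $\Delta_ph:=\dv(|Dh|^{p-2}Dh)=0$, that is, the $p$-harmonic functions \cite{JLM}.

Our first lemma trades the right-hand side for a small perturbation of the gradient. Auxiliary functions of this kind are used in \cite{CCKS,BM}.

\begin{lemma}\label{corrector}
Let $u$ solve \eqref{eq} in $B_1$. There is $\zeta$ with $\|\zeta\|_{C^1(\overline B_{7/8})}\le C\|f\|_{L^m(B_1)}$ such that, for $\varphi\in C^2$ and $x\in B_{7/8}$:
\begin{enumerate}
\item if $u-\zeta-\varphi$ has a local minimum at $x$, then $\tr(AD^2\varphi(x))\le0$ for some $A\in\cA(D\varphi(x)+D\zeta(x))$;
\item if $u+\zeta-\varphi$ has a local maximum at $x$, then $\tr(AD^2\varphi(x))\ge0$ for some $A\in\cA(D\varphi(x)-D\zeta(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth $g\ge|f|$ on $\overline B_{15/16}$ with $\|g\|_{L^m}\le2\|f\|_{L^m(B_1)}$. Let $\zeta$ solve $\mathcal M^-(D^2\zeta)=g$ in $B_{15/16}$ with zero boundary values. The operator is concave, so $\zeta\in C^2(B_{15/16})$. The maximum principle and the $W^{2,m}$ estimate give the $C^1$ bound; see \cite[Theorems 3.6, 6.6, 7.1 and 8.1]{CC}. Now use $\varphi\pm\zeta$ as test functions, and note that $\tr(AD^2\zeta)\ge|f|$ for all the matrices $A$ that occur.
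\end{proof}

The next estimate is due to Banerjee and Munive \cite[Theorem 2.3]{BM}, for a slightly different notion of solution.

\begin{lemma}\label{basic}
There is $\beta>0$ such that solutions of \eqref{eq} in $B_1$ satisfy
\[
\|u\|_{C^{1,\beta}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^m(B_1)}\big).
\]
Moreover, a locally uniform limit of solutions whose right-hand sides tend to $0$ in $L^m_{\rm loc}$ is $p$-harmonic.
\end{lemma}

\begin{proof}
Let $\xi_j\cdot x+w_j$ be solutions in $B_1$, with $\operatorname{osc}w_j\le1$ and $\|f_j\|_{L^m}\to0$. By \cite[Proposition 4.10]{CC}, a subsequence of $(w_j)$ converges locally uniformly, after subtracting constants, to some $w$. We may assume that $\xi_j\to\xi$, or that $|\xi_j|\to\infty$ and $\xi_j/|\xi_j|\to e$. Apply Lemma \ref{corrector} in small balls. The functions $\zeta_j$ tend to $0$ in $C^1$, so $\xi\cdot x+w$ is $p$-harmonic in the first case, and $\tr(A(e)D^2w)=0$ in the second. This proves the last assertion.

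In both cases $w$ has a $C^{1,\beta_1}(B_{1/2})$ bound depending only on $n$ and $p$, by \cite[Lemma 3.2]{APR} and linear theory. Hence there are $\rho,\eps_0\in(0,1)$ with the following property: if $\xi\cdot x+w$ is a solution, $\operatorname{osc}_{B_1}w\le1$ and $\|f\|_{L^m(B_1)}\le\eps_0$, then $\operatorname{osc}_{B_\rho}(w-\xi'\cdot x)\le\rho/2$ for some $\xi'$. This can be iterated as in \cite[Lemma 3.4]{APR} if $\rho^\beta\ge1/2$ and $\beta\le1-n/m$, since the rescaling then does not increase the $L^m$ norm of $f$.
\end{proof}

In a ball where $Du\ne0$, the function $u$ is a viscosity solution of the linear equation
\begin{equation}\label{linear}
-\tr(a(x)D^2u)=f,\qquad a:=A(Du)\in C^{0,\beta}_{\rm loc}.
\end{equation}
By \cite[Theorem 7.1]{CC}, $u\in W^{2,s}_{\rm loc}$ there for every finite $s\in(n,q]$, with the usual estimate, and \eqref{linear} holds almost everywhere.

We now reduce gradient estimates to growth estimates. The separation of small and large gradients follows \cite{APR,ATU}.

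\begin{lemma}\label{reduction}
Let $u$ solve \eqref{eq} in $B_1$, with
\begin{equation}\label{normal}
u(0)=0,\qquad \|u\|_{L^\infty(B_1)}+\|f\|_{L^q(B_1)}\le1 .
\end{equation}
Let $\phi(r)=r^\nu\ell(r)$, where $0<\nu\le\sigma$ and $\ell\ge1$ is continuous and nonincreasing on $(0,1]$. Assume that
\begin{equation}\label{growth}
\sup_{B_r}|u|\le K r\big(|Du(0)|+\phi(r)\big)\qquad\text{for }0<r\le1 .
\end{equation}
If $\nu<1$, then $|Du(x)-Du(0)|\le C\phi(|x|)$ in $B_{1/2}$. If $\nu=1$ and $\ell\equiv1$, then $|Du(x)-Du(0)|\le C|x|\log(e/|x|)$ in $B_{1/2}$. Here $C$ depends also on $K$ and $\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $v$ be a solution in $B_1$ with right-hand side $g$, such that $|Dv(0)|=1$, $|v|\le2K$ and $\|g\|_{L^q}\le1$. We claim that in $B_{1/2}$,
\begin{equation}\label{nondeg}
|Dv(x)-Dv(0)|\le\begin{cases}C|x|^\sigma&\text{if }q<\infty,\\ C|x|\log(e/|x|)&\text{if }q=\infty.\end{cases}
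\end{equation}
By Lemma \ref{basic}, $|Dv|\ge1/2$ in a ball $B_{4\rho}$ with $\rho=\rho(K)$, and it suffices to consider $|x|<\rho/2$. For $q<\infty$, use the $W^{2,q}$ estimate for \eqref{linear} and Morrey's inequality.

For $q=\infty$, fix $s>n/\beta$ and put $a=A(Dv)$. The function
\[
G:=\tr(a(0)D^2v)=-g+\tr\big((a(0)-a)D^2v\big)
\]
satisfies $r^{-n/s}\|G\|_{L^s(B_r)}\le C(1+r^{\beta-n/s})\le C$ for $r\le2\rho$. Representing $v$ by the fundamental solution of $\tr(a(0)D^2\,\cdot\,)$, we bound $|Dv(x)-Dv(0)|$ by a constant times
\[
|x|+\int_{B_{2|x|}}|G|\big(|y|^{1-n}+|x-y|^{1-n}\big)\,dy+|x|\int_{B_{2\rho}\setminus B_{2|x|}}\frac{|G|}{|y|^{n}}\,dy .
\]
H\"older's inequality on $B_{2|x|}$ and on dyadic annuli gives \eqref{nondeg}.

\emph{Step 2.} Let $r=2|x|$. If $|Du(0)|\le\phi(r)$, then \eqref{growth} and Lemma \ref{basic} in $B_r$ give $|Du(x)|\le C(\phi(r)+r^\sigma)\le C\phi(|x|)$, and we are done.

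Otherwise, since $|Du(0)|\le C$, there is $R\in[r,1]$ with $\phi(R)\le|Du(0)|\le C\phi(R)$. Step 1 applies to $v(y)=u(Ry)/(R|Du(0)|)$, because $R^\sigma\le\phi(R)$. If $\nu<1$, we obtain
\[
|Du(x)-Du(0)|\le C\phi(R)(|x|/R)^\nu\le C\phi(|x|).
\]
If $\nu=1$ and $\ell\equiv1$, the same computation gives $C|x|\log(eR/|x|)$.
\end{proof}

By translation and scaling, it suffices to prove our theorems for $y=0$ and $x\in B_{1/2}$ under the normalization \eqref{normal}.

\begin{remark}\label{measurable}
The theorems also hold if $f\in L^q$ is only measurable and $u$ is a $W^{2,s}$-viscosity solution in the sense of \cite{CCKS,BM}, for some finite $s\in(n,q]$. In Lemma \ref{corrector} take $g=|f|$ and let $\zeta$ be the strong solution given by \cite[Corollary 3.10]{CCKS}. The conclusion follows because the graph of $\cA$ is closed, and the proof of Lemma \ref{basic} is unchanged.

It remains to recover the Sobolev regularity in \eqref{linear}. In a small ball, take smooth $f_j\to f$ in $L^s$. Solve $\tr(aD^2v_j)=-f_j+1/j$ classically with boundary values $u$, and solve $\mathcal M^-(D^2\zeta_j)=|f-f_j|$ with zero boundary values. At an interior minimum of $u-v_j-\zeta_j$, the test function would have gradient $Du$, and we would get $\tr(aD^2v_j)+f_j\le0$, which is false. Letting $j\to\infty$, we see that $u$ lies above the strong solution of \eqref{linear} with the same boundary values. By symmetry the two coincide.
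\end{remark}

\section{Optimal modulus of continuity for gradients}\label{sec3}

In Sections \ref{profile} and \ref{stability} we assume that $p>2$, or that $n=2$ and $p<2$, and we write $\alpha=\alpha_p$. Points are written as $x=(x',x'')\in\R^2\times\R^{n-2}$, and $\Sigma:=\{x'=0\}$.

\subsection{The planar profile and the linearized equation}\label{profile}

We recall the hodograph description of $U$, see \cite{Ar,IM}. In polar coordinates $(\rho,\theta)$ of $\xi\in\R^2$, let
\[
\cH\psi:=\psi_{\rho\rho}+(p-1)\big(\rho^{-1}\psi_\rho+\rho^{-2}\psi_{\theta\theta}\big).
\]
Let $v$ be a smooth planar function with $Dv\ne0$ and $\det D^2v\ne0$. Its local Legendre transform, $v^*(Dv(x))=x\cdot Dv(x)-v(x)$, has Hessian $(D^2v)^{-1}$. Therefore
\begin{equation}\label{legendre}
\Delta_p^Nv=\det D^2v\cdot(\cH v^*)(Dv).
\end{equation}
The function $\rho^\kappa e^{i\mu\theta}$ is annihilated by $\cH$ when
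\[
\kappa^2+(p-2)\kappa=(p-1)\mu^2 .
\]
For $\mu=0$ the roots are $0$ and $2-p$. For $\mu>0$ there is one negative root and one positive root $\kappa(\mu)$. The latter is strictly increasing in $\mu$, with $\kappa(1)=1$ and $\kappa(2)=1+1/\alpha$.

Let $H:=c\rho^{\kappa}\cos2\theta$, with $\kappa=\kappa(2)$ and $c>0$. In complex notation,
\[
DH=c\rho^{\kappa-1}e^{i\theta}(\kappa\cos2\theta-2i\sin2\theta).
\]
This map is homogeneous and has winding number $-1$ on circles. Also $\det D^2H<0$ for $\xi\ne0$, because $\cH H=0$ and $D^2H\ne0$. Thus $DH$ is a homeomorphism of $\R^2$ and a diffeomorphism away from $0$.

We define $U:=H^*$, that is, $U(DH)=(\kappa-1)H$, and choose $c$ so that $\sup_{B_1}|U|=1$. Then $U\in C^1$ is even and homogeneous of degree $1+\alpha$, and it changes sign under rotation by $\pi/2$. For $x'\ne0$,
\begin{equation}\label{Ubounds}
c|x'|^\alpha\le|DU|\le C|x'|^\alpha,\qquad c|x'|^{\alpha-1}\le|D^2U\,e|\le C|x'|^{\alpha-1}
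\end{equation}
for all unit vectors $e\in\R^2$. By \eqref{legendre}, $U$ is $p$-harmonic away from $0$, and hence in $\R^2$, since $DU$ is bounded near $0$. We regard $U$ as a function on $\R^n$ that is independent of $x''$.

The linearization of $\Delta_p^N$ at $U$ is, up to a positive factor,
\begin{equation}\label{jacobi}
\dv\big(|DU|^{p-2}A(DU)Dv\big)=0\qquad\text{in }\R^n\setminus\Sigma .
\end{equation}
Fix $\gamma>0$ such that $\gamma<\alpha\min\big(1,\kappa(2)-1,\kappa(3)-\kappa(2)\big)$, and also $\gamma<1-\alpha$ if $p>2$.

\begin{lemma}\label{kernel}
Let $v$ be a smooth solution of \eqref{jacobi} with
\[
|v(x)|\le C|x|^{1+\alpha}\max(|x|,|x|^{-1})^\gamma .
\]
Then $v=aU+\langle Wx,DU\rangle$ for some $a\in\R$ and some skew-symmetric matrix $W$.
\end{lemma}

\begin{proof}
\emph{Step 1: $v$ is affine in $x''$.} Let $n\ge3$, so that $p>2$, and put $\lambda:=|x'|^{\alpha(p-2)}$. Every solution $w$ of \eqref{jacobi} that is bounded on bounded sets satisfies
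\[
\int_{B_{2R}}\lambda|Dw|^2\le CR^{-2}\int_{B_{4R}}\lambda w^2 .
\]
This is Caccioppoli's inequality with an additional cut-off on $\{|x'|<2s\}$. The resulting error is $O(s^{\alpha(p-2)})$ and disappears as $s\to0$.

For $z\in\Sigma$, the difference $T_zw:=w(\cdot+z)-w$ is again such a solution. For $R\ge|z|$ we have
\[
\int_{B_R}\lambda|T_zw|^2\le|z|^2\int_{B_{2R}}\lambda|Dw|^2\le C|z|^2R^{-2}\int_{B_{4R}}\lambda w^2 .
\]
We iterate this and let $R\to\infty$. Since $v$ has polynomial growth, $T_z^lv=0$ for some $l$ independent of $z$. Thus $v$ is a polynomial in $x''$ for each $x'\ne0$. As $1+\alpha+\gamma<2$,
\[
v=v_0(x')+\sum_{j\ge3}x_jv_j(x').
\]

\emph{Step 2.} The coefficient matrix in \eqref{jacobi} is block diagonal and independent of $x''$. So $v_0$ and the $v_j$ solve \eqref{jacobi} in the punctured plane. Locally $(U+sv_j)^*=H-s\,v_j\circ DH+O(s^2)$. Differentiating \eqref{legendre} at $s=0$, we see that $\psi_j:=v_j\circ DH$ satisfies $\cH\psi_j=0$ for $\rho>0$.

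Evaluating $v$ at $(x',0)$ and at $(x',0)+|x'|e_j$, and using \eqref{Ubounds}, we find
\[
|\psi_0|\le C\rho^{\kappa(2)}\max(\rho,\rho^{-1})^{\gamma/\alpha},\qquad
|\psi_j|\le C\rho\max(\rho,\rho^{-1})^{\gamma/\alpha}\quad(j\ge3).
\]
Each Fourier coefficient in $\theta$ is a combination of the two powers of $\rho$ described above. By the choice of $\gamma$, $\psi_0$ is a combination of $H$ and $H_\theta$, and $\psi_j$ is a combination of $\xi_1$ and $\xi_2$. Hence $v_0$ is a combination of $U$ and $x_1U_{x_2}-x_2U_{x_1}$, while $v_j$ is a combination of $U_{x_1}$ and $U_{x_2}$.
\end{proof}

\subsection{Solutions close to the profile}\label{stability}

The following lemma shows that $u-U$ cannot concentrate near $\Sigma$.

\begin{lemma}\label{tube}
Let $p>2$. There is $\tau_0>0$ with the following property. Suppose that $0<t\le\tau\le\tau_0$, that $u$ solves \eqref{eq} in $B_4$, and that $\|u-U\|_{L^\infty(B_4)}\le t$ and $\|f\|_{L^m(B_4)}\le t$. Then
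\[
\sup_{|x'|\le\tau,\ |x''|\le1}|u-U|\le\sup_{|x'|=\tau,\ |x''|\le2}|u-U|+Ct\tau^\alpha+C\|f\|_{L^m(B_4)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a strict subsolution.} For $x'\in\R^2$ let $U^t(x'):=\max_{|y-x'|\le t}U(y)$, and let $y$ be a point where the maximum is attained. We claim that $y\ne0$, and that $U^t$ is touched from below at $x'$ by a smooth function $\psi$ with
\begin{equation}\label{gain}
D\psi(x')=DU(y),\qquad D^2\psi(x')\ge D^2U(y)+Z,
\end{equation}
where $Z\ge0$ and $\tr Z\ge ct|y|^{\alpha-2}$.

By homogeneity we may take $t=1$. The open double cone $\{U>0\}$ meets every closed unit disc containing $0$. So $0$ is never a maximum point, and $|y|\ge c$ by compactness. Since $DU(y)\ne0$, we have $y=x'+e$ and $DU(y)=ge$, with $|e|=1$ and $g>0$. Put $X:=D^2U(y)$ and $b:=Xe^\perp/(g+|X|)$, and define
\[
\psi(x'+\xi):=U\big(x'+\xi+e\cos\langle b,\xi\rangle+e^\perp\sin\langle b,\xi\rangle\big).
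\]
Then $\psi\le U^1$, with equality at $x'$. Taylor's formula gives $D\psi(x')=DU(y)$ and
\begin{align*}
\langle D^2\psi(x')\xi,\xi\rangle&=\langle X\xi,\xi\rangle+2\langle Xe^\perp,\xi\rangle\langle b,\xi\rangle+\big(\langle Xe^\perp,e^\perp\rangle-g\big)\langle b,\xi\rangle^2\\
&\ge\langle X\xi,\xi\rangle+\frac{\langle Xe^\perp,\xi\rangle^2}{g+|X|}.
\end{align*}
By \eqref{Ubounds} and $|y|\ge c$, we have $|Xe^\perp|^2/(g+|X|)\ge c|y|^{\alpha-2}$. This proves the claim.

\emph{Step 2: comparison.} Let $\zeta$ be given by Lemma \ref{corrector}, rescaled to $B_4$. Fix $z\in\R^{n-2}$ with $|z|\le1$, and consider
\[
\Phi:=u-\zeta-U^t(x')+t|x''-z|^2\qquad\text{on }\{|x'|\le\tau,\ |x''-z|\le1\}.
\]
Suppose that $\Phi$ has an interior minimum. We use $\psi(x')-t|x''-z|^2$ as a test function at that point. This gives $A\in\cA(DU(y)+\eta)$, with $|\eta|\le Ct$, for which the trace of $A$ against the Hessian of the test function is nonpositive. Since $\tr(A(DU)D^2U)=0$, it follows from \eqref{gain}, \eqref{Alip} and \eqref{Ubounds} that
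\[
ct|y|^{\alpha-2}\le C\frac{t}{|y|^\alpha}|y|^{\alpha-1}+Ct=Ct\big(|y|^{-1}+1\big).
\]
As $\alpha<1$ and $|y|\le2\tau_0$, this is impossible for small $\tau_0$.

So the minimum is attained on the boundary. In the cylinder we have $0\le U^t-U\le Ct\tau^\alpha$, and on its ends $u-U+t|x''-z|^2\ge0$. Evaluating $\Phi$ at $x''=z$ gives the required lower bound for $u-U$. The upper bound follows by considering $-u$, because $-U$ is a rotation of $U$.
\end{proof}

From now on $\|\cdot\|$ denotes the supremum norm on $B_1$. For a solution $u$ and an integer $j$, the function
\[
u_j(x):=2^{(1+\alpha)j}u(2^{-j}x)
\]
is a solution with right-hand side $f_j(x):=2^{(\alpha-1)j}f(2^{-j}x)$. Set
\begin{equation}\label{defs}
E_j:=\|u_j\|,\qquad F_j:=\|f_j\|_{L^m(B_1)},\qquad \delta_j:=\min_{P\in\cP}\|u_j-P\|,
\end{equation}
and let $P_j$ attain the minimum. Elements of $\cP$ are invariant under the rescaling, so $\|u_{j+1}-P_j\|\le2^{1+\alpha}\delta_j$. Consequently,
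\begin{equation}\label{steps}
\begin{gathered}
E_{j+1}\le2^{1+\alpha}E_j,\qquad \delta_{j+1}\le2^{1+\alpha}\delta_j,\\
|E_{j+1}-E_j|+\|P_{j+1}-P_j\|\le C\delta_j .
\end{gathered}
\end{equation}

The next lemma says that a small distance to $\cP$ can vary slowly from scale to scale only if it is controlled by $f$.

\begin{lemma}\label{slow}
There is an integer $N\ge2$ with the following property. If $u$ solves \eqref{eq} in $B_{2^N}$ and
\[
\delta_0\le E_0/N,\qquad \delta_i\le2^{\gamma|i|}\delta_0\quad\text{for }|i|\le N,
\]
then $\delta_0\le N\|f\|_{L^m(B_{2^N})}$.
\end{lemma}

\begin{proof}
Suppose that for each $N$ there is a counterexample $u^N$, with right-hand side $f^N$. After an orthogonal change of variables and multiplication by a constant, we have $P_0=U$. Then $t_N:=\delta_0>0$ tends to $0$, and $f^N/t_N\to0$ in $L^m_{\rm loc}(\R^n)$. By \eqref{steps}, $\|P_i-U\|\le C2^{\gamma|i|}t_N$ for $|i|\le N$. Hence $w_N:=(u^N-U)/t_N$ satisfies
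\begin{equation}\label{twosided}
\sup_{B_r}|w_N|\le Cr^{1+\alpha}\max(r,r^{-1})^\gamma\qquad\text{for }2^{-N}\le r\le2^N .
\end{equation}

By Lemma \ref{basic}, $u^N\to U$ in $C^1_{\rm loc}$, with locally uniform $C^{1,\beta}$ bounds. On compact subsets of $\R^n\setminus\Sigma$ and for large $N$, equation \eqref{linear} gives
\[
\tr\big(A(Du^N)D^2w_N\big)+b_N\cdot Dw_N=-f^N/t_N,
\]
where $b_N$ is the mean value of $D_\xi\tr(A(\xi)D^2U)$ on the segment from $DU$ to $Du^N$. The coefficients converge uniformly. By the interior $W^{2,m}$ estimate \cite[Theorem 9.11]{GT}, a subsequence of $(w_N)$ converges locally uniformly in $\R^n\setminus\Sigma$ to a smooth solution $v$ of \eqref{jacobi}. By \eqref{twosided} and Lemma \ref{kernel},
\[
v=aU+\langle Wx,DU\rangle .
\]
In particular, $|v|\le C|x'|^\alpha$ in $B_4$.

We claim that $w_N\to v$ uniformly in $B_1$. If $n=2$, this follows from \eqref{twosided} for small $r$. If $n\ge3$, apply Lemma \ref{tube} with $t=Ct_N$. For each fixed $\tau\le\tau_0$ it yields
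\[
\limsup_{N\to\infty}\ \sup_{|x'|\le\tau,\ |x''|\le1}|w_N|\le C\tau^\alpha,
\]
and the claim follows by letting $\tau\to0$.

Finally, $P^N(x):=(1+at_N)U(e^{t_NW}x)$ belongs to $\cP$ for large $N$. Since $U\in C^1$, we have $\|P^N-U-t_Nv\|=o(t_N)$. Thus $t_N\le\|u^N-P^N\|=o(t_N)$, a contradiction.
\end{proof}

\subsection{The growth estimate and the proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{theorem}\label{growththm}
Let $u$ be a bounded solution of \eqref{eq} in $B_1$ with $u(0)=0$, and let $K\ge0$ be an integer.
\begin{enumerate}
\item Assume that $p>2$ and \emph{(L)} holds, or that $n=2$ and $p\ne2$. Then, with $\alpha=\alpha_p$,
\[
E_K\le C\Big(E_0+\sum_{j=0}^KF_j+2^{K\alpha}|Du(0)|\Big).
\]
\item Assume that $p<2$ and \emph{(L)} holds. Define $u_j,E_j,F_j$ with $\alpha=1$. Then
\[
E_K\le C\Big(E_0+\max_{0\le j\le K}F_j+2^{K}|Du(0)|\Big).
\]
\end{enumerate}
\end{theorem}

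\begin{proof}
Suppose that (1) fails along a sequence of solutions and integers $K$. We suppress the index of the sequence. The right-hand side of (1) is nondecreasing in $K$. So, after decreasing $K$ and multiplying $u$ by a constant, we may assume that
\begin{equation}\label{contra}
E_K=\max_{0\le j\le K}E_j=1,\qquad E_0+\sum_{j=0}^KF_j+2^{K\alpha}|Du(0)|\to0 .
\end{equation}
Let $J$ be the last index before $K$ with $E_J\le1/2$. By \eqref{steps}, $E_j\ge2^{-2-\alpha}$ for $J\le j\le K$, and $J\to\infty$. Let $N$ be as in Lemma \ref{slow}.

\emph{Step 1: the distances are small.} Choose any $k\in[J-N,K]$ for each member of the sequence. By \eqref{contra}, $\sup_{B_{2^i}}|u_k|\le2^{(1+\alpha)i}$ for $0\le i\le k$. Moreover $f_k\to0$ in $L^m_{\rm loc}(\R^n)$ and $Du_k(0)\to0$. By Lemma \ref{basic}, a subsequence of $u_k$ converges in $C^1_{\rm loc}$ to an entire $p$-harmonic function $h$, with $h(0)=0$, $Dh(0)=0$ and $h=O(|x|^{1+\alpha})$. By (L), or by Lemma \ref{liouville2} if $n=2$, we have $h\in\cP$. Using \eqref{steps} for the indices beyond $K$, we conclude that
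\[
\bar\delta:=\max_{J-N\le k\le K+N}\delta_k\to0 .
\]

\emph{Step 2: their sum is small.} Fix $k\in[J,K]$, and let $j\in[J-N,K+N]$ maximize $2^{-\gamma|j-k|}\delta_j$. In particular, $\delta_k\le2^{-\gamma|j-k|}\delta_j$.

If $j\in[J,K]$, then $\delta_{j+i}\le2^{\gamma|i|}\delta_j$ for $|i|\le N$ by maximality. Also $\delta_j\le\bar\delta\le E_j/N$ far enough along the sequence. Lemma \ref{slow}, applied to $u_j$, then gives $\delta_j\le CF_{j-N}$. If $j\notin[J,K]$, we simply use $\delta_j\le\bar\delta$. In both cases,
\[
\delta_k\le C\sum_{j=J}^K2^{-\gamma|j-k|}F_{j-N}+\bar\delta\big(2^{-\gamma(k-J)}+2^{-\gamma(K-k)}\big).
\]
We sum over $k$ and use \eqref{steps}:
\[
\frac12\le E_K-E_J\le C\sum_{k=J}^K\delta_k\le C\sum_{j=0}^KF_j+C\bar\delta\to0 .
\]
This contradiction proves (1).

If (2) fails, we obtain \eqref{contra} with $\alpha=1$ and with the maximum in place of the sum. Again $K\to\infty$. As in Step 1, a subsequence of $u_K$ converges to an entire $p$-harmonic function $h=O(|x|^2)$, with $h(0)=0$, $Dh(0)=0$ and $\|h\|=1$. This contradicts (L).
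\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Assume \eqref{normal}, and take $\alpha=\alpha_*$ in the definition of $E_j$ and $F_j$. By H\"older's inequality,
\[
F_j=2^{-j(1-\alpha-n/m)}\|f\|_{L^m(B_{2^{-j}})}\le C2^{-j(\sigma-\alpha)} .
\]
If $p<2$, Theorem \ref{growththm}(2) gives \eqref{growth} with $\phi(r)=r^\sigma$. If $p>2$ and $\sigma\ne\alpha$, Theorem \ref{growththm}(1) gives \eqref{growth} with $\phi(r)=r^{\min(\alpha,\sigma)}$.

Let $p>2$ and $\sigma=\alpha$, so that $q<\infty$. Denote by $a_i$ the $L^q$ norm of $f$ in $B_{2^{-i}}\setminus B_{2^{-i-1}}$. H\"older's inequality on each annulus gives
\[
F_j\le C\sum_{i\ge j}2^{-(i-j)(n/m-n/q)}a_i .
\]
Since $m<q$, Young's convolution inequality yields $\sum_jF_j^q\le C\sum_ia_i^q\le C$. Hence $\sum_{j\le K}F_j\le C(K+1)^{1-1/q}$, and \eqref{growth} holds with $\phi=\omega$.

In all cases Lemma \ref{reduction} gives \eqref{main}.
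\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $p=2$ the estimate is classical. For $p\ne2$ we verify (L) and apply Theorem \ref{thm2}. If $n=2$, (L) follows from Lemma \ref{liouville2}. If $n\ge3$ and $p<2$ is close to $2$, it is Lemma \ref{liouville3}.

For the remaining case we use \cite[Corollary 1.3]{Oh}, which states the following. For each $n\ge3$ there is $d_0(n)>0$ such that, if $2<p<2+d_0(n)$, every entire $p$-harmonic function with a critical point and growth $O(|x|^{1+\alpha_p})$ depends on only two variables after a rotation. Together with Lemma \ref{liouville2}, this gives (L).

Optimality is shown in the next example.
\end{proof}

\begin{example}
Let $n\ge2$, $p>1$ and $q>n$ be arbitrary. For each small $r>0$ we give a solution in $B_1$, with continuous $f$, such that
\[
|Du(re_1)-Du(0)|\ge c\big(\|u\|_{L^\infty}+\|f\|_{L^q}\big)\,\omega(r).
\]

If $\sigma>\alpha_*$, take $u=U$.

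If $\sigma<\alpha_*$, take $u=x_1+r^{1+\sigma}\psi(x/r)$, where $\psi\in C_0^\infty(B_1)$, $|D\psi|\le1/2$ and $D\psi(0)\ne0$. Then $f$ is supported in $B_r$ and $|f|\le Cr^{\sigma-1}$, so $\|f\|_{L^q}\le C$.

If $\sigma=\alpha_*=1$, take $u=x_1+cx_1x_2\log(|x|^2+r^2)$ with $c$ small. The diagonal entries of $D^2u$ are bounded, and so is $|Du-e_1||D^2u|$. Thus $f$ is bounded by \eqref{Alip}, while $u_{x_2}(re_1)-u_{x_2}(0)=cr\log(2r^2)$.

If $\sigma=\alpha_p<1$, take $u=\big(L-\log(|x|^2+r^2)\big)U$, with $L$ so large that $Du\ne0$ outside $\Sigma$. There, \eqref{Alip} and \eqref{Ubounds} show that $f:=-\Delta_p^Nu$ satisfies
\[
|f|\le\frac{C|x'|^{\sigma}}{|x|+r}\le C(|x|+r)^{-n/q}.
\]
Hence $f$ extends continuously by zero to $\Sigma$, and $\|f\|_{L^q}\le C(\log\frac1r)^{1/q}$. No $C^2$ function touches $u$ from either side at a point of $\Sigma$, because $U$ changes sign and has degree less than $2$. So $u$ is a viscosity solution. Finally, $|u|\le C$, $Du(0)=0$ and $|Du(re_1)|\ge cr^{\sigma}\log\frac1r$.
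\end{example}

For $f=0$ in the plane, Theorem \ref{growththm}(1) also gives the endpoint estimate of higher order.

\begin{corollary}\label{planar}
Let $n=2$ and $p\ne2$, and write $1+\alpha_p=l+\vartheta$ with $l\in\mathbb N$ and $0<\vartheta\le1$. Then all $p$-harmonic functions in $B_1$ satisfy
\[
\|h\|_{C^{l,\vartheta}(B_{1/2})}\le C(p)\|h\|_{L^\infty(B_1)}.
\]
\end{corollary}

\begin{proof}
Let $h$ be nonconstant with $\|h\|=1$. For $x\in B_{1/2}$ put $r_x:=c|Dh(x)|^{1/\alpha_p}$, with $c$ so small that $r_x\le1/2$. Theorem \ref{growththm}(1), centered at $x$, gives $|h-h(x)|\le Cr_x|Dh(x)|$ in $B_{r_x}(x)$. By Lemma \ref{basic}, $|Dh|$ is comparable to $|Dh(x)|$ in a smaller ball of comparable radius. Schauder estimates then give
\[
|D^jh|\le Cr_x^{1+\alpha_p-j}\quad\text{in }B_{c'r_x}(x),\qquad 1\le j\le l+1 .
\]
The critical points are isolated \cite{Ma}, and $Dh,\dots,D^lh$ tend to $0$ at them. So $h\in C^l$. To estimate $D^lh(x)-D^lh(y)$, use the bound with $j=l+1$ if $|x-y|<c'\max(r_x,r_y)$, and the bound with $j=l$ otherwise.
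\end{proof}

\section{Estimates for general $n$ and $p$}\label{sec4}

In this section we prove Theorem \ref{thm3}. The main step is a quantitative version of the approximation lemmas in \cite[Section 5]{APR}. The penalization comes from \cite{JLM}. Rates of convergence for related parabolic equations are obtained by doubling variables in \cite{KL}.

\begin{lemma}\label{approx}
There is $\vartheta>0$ with the following property. If $u$ solves \eqref{eq} in $B_1$, $|Du|\le1$ and $\|f\|_{L^q(B_1)}\le\eps\le1$, then there is a $p$-harmonic function $h$ in $B_{1/2}$ with $|Dh|\le C$ and
\[
\|Du-Dh\|_{L^\infty(B_{1/4})}\le C\eps^\vartheta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: strict supersolutions.} Assume that $u(0)=0$, and write $B:=B_{1/2}$. By Lemma \ref{basic}, $u$ is bounded in $C^{1,\beta}(\overline B)$. For $0\le s\le1$, let $h_s$ be the weak solution of $-\Delta_ph_s=s$ in $B$ with $h_s=u$ on $\partial B$. Put $h:=h_0$.

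The functions $h_s$ are uniformly bounded by comparison with radial solutions. By Lieberman's global estimate \cite[Theorem 1]{Li}, they are uniformly bounded in $C^{1,\beta'}(\overline B)$ for some $\beta'>0$. In particular, we may assume that $\eps$ is small. Testing both equations with $h_s-h$ and using the gradient bounds, we get
\[
\int_B|Dh_s-Dh|^{\max(p,2)}\,dx\le Cs .
\]
Poincar\'e's inequality and the Lipschitz bounds then give $\|h_s-h\|_{L^\infty(B)}\le Cs^{\vartheta_1}$ for some $\vartheta_1>0$.

\emph{Step 2: doubling of variables.} Fix $l\ge4$ such that $\mu:=p-1-\frac1{l-1}>0$. Put $\mu':=\min(\mu,1)$, $s:=\eps^{\mu'/3}$ and $\Psi(z):=|z|^l/(ls^{l-1})$. With $\zeta$ from Lemma \ref{corrector}, let $(\hat x,\hat y)$ maximize
\[
u(x)+\zeta(x)-h_s(y)-\Psi(x-y)\qquad\text{over }\overline B\times\overline B .
\]
Since $h_s$ is Lipschitz, $|\hat x-\hat y|\le Cs$. Hence $\xi:=D\Psi(\hat x-\hat y)$ is bounded. Suppose that both points are interior.

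If $\hat x=\hat y$, then $\varphi(y):=h_s(\hat y)-2\Psi(y-\hat y)$ touches $h_s$ strictly from below at $\hat y$. But $-\Delta_p\varphi$ is a constant times $|y-\hat y|^{(l-1)\mu}$, which is less than $s$ near $\hat y$. This contradicts the weak comparison principle in a small ball.

So $\xi\ne0$. The theorem of sums \cite[Theorem 3.2]{CIL} provides
\[
(\xi,X)\in\overline J^{2,+}(u+\zeta)(\hat x),\qquad (\xi,Y)\in\overline J^{2,-}h_s(\hat y),
\]
with $X\le Y$ and
\[
|X|\le C|D^2\Psi(\hat x-\hat y)|\le Cs^{-1}|\xi|^{1-\frac1{l-1}} .
\]
By Lemma \ref{corrector} and the closedness of the graph of $\cA$, we have $\tr(AX)\ge0$ for some $A\in\cA(\xi+\eta)$ with $|\eta|\le C\eps$. By the comparison principle, $h_s$ is a viscosity supersolution of $-\Delta_ph_s=s$ for test functions with nonzero gradient. Using \eqref{Alip}, we obtain
\begin{align*}
s&\le-|\xi|^{p-2}\tr(A(\xi)Y)\le|\xi|^{p-2}\tr\big((A-A(\xi))X\big)\\
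&\le Cs^{-1}|\xi|^\mu\min(1,\eps/|\xi|)\le Cs^{-1}\eps^{\mu'}=Cs^2 .
\end{align*}
This is false for small $\eps$.

Therefore $\hat x$ or $\hat y$ lies on $\partial B$, and the maximum is at most $C(s+\eps)$. Hence $u\le h+C(s+\eps+s^{\vartheta_1})$ in $B$. The same argument applies to $-u$. Interpolation with the H\"older bounds for $Du$ and $Dh$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume \eqref{normal}, and let $G(r):=\sup_{B_r}|Du|$ and $r_0:=1/2$. Suppose that $r\le r_0$ and $\max(G(r),r^\sigma)\le\Lambda$. Apply Lemma \ref{approx} to $u(rx)/(r\Lambda)$, and then \eqref{apriori} to the resulting function $h$. We obtain $C_1\ge1$ such that
\begin{equation}\label{onestep}
G(\rho r)\le|Du(0)|+C_1\Lambda\big(\rho^{\alpha_0}+(r^\sigma/\Lambda)^\vartheta\big)\qquad\text{for }0<\rho\le1 .
\end{equation}
For $\rho\ge1/4$ this is trivial. Note also that if $G(r)\le2|Du(0)|$, the same bound holds at all smaller radii.

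\emph{Case $\sigma<\alpha_0$.} Choose $\rho\in(0,1)$ with $4C_1\rho^{\alpha_0}\le\rho^\sigma$. Then choose $K\ge1$ with $4C_1K^{-\vartheta}\le\rho^\sigma$ and $G(r_0)\le Kr_0^\sigma$. Put $r_i:=\rho^ir_0$. Induction, using \eqref{onestep} with $\Lambda=Kr_i^\sigma$, gives
\[
G(r_i)\le\max\big(2|Du(0)|,Kr_i^\sigma\big).
\]

\emph{Case $\sigma\ge\alpha_0$.} Choose $K_0\ge2$ with $G(r_0)\le K_0r_0^{\alpha_0}$, and define
\[
K_{i+1}:=4C_1K_i,\qquad r_{i+1}:=r_i\big(r_i^{\sigma-\alpha_0}/K_i\big)^{\vartheta/\alpha_0}.
\]
If $G(r_i)\le K_ir_i^{\alpha_0}$, then \eqref{onestep} with $\Lambda=K_ir_i^{\alpha_0}$ gives $G(r)\le|Du(0)|+2C_1K_ir^{\alpha_0}$ for $r_{i+1}\le r\le r_i$. By induction, for all $i$,
\[
G(r)\le\max\big(2|Du(0)|,K_{i+1}r^{\alpha_0}\big)\qquad\text{for }r_{i+1}\le r\le r_i .
\]
If $\sigma>\alpha_0$, then $\log(1/r_i)\ge c(1+c)^i$, so $K_{i+1}\le C(\log\frac er)^M$ for such $r$. If $\sigma=\alpha_0$, then $\log(1/r_i)\ge ci^2$, so $K_{i+1}\le C\exp\big(M\sqrt{\log(e/r)}\big)$.

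In every case \eqref{growth} holds with $\phi=\omega_0$, and Lemma \ref{reduction} finishes the proof.
\end{proof}

\appendix

\section{The Liouville property in the plane}

The proof applies the hodograph expansion of \cite{IM} at infinity. A Liouville theorem with the optimal growth exponent, for $p<2$, is also obtained in \cite{MSTU}.

\begin{lemma}\label{liouville2}
Let $n=2$ and $p\ne2$. If $h$ is $p$-harmonic in $\R^2$, $h(0)=0$, $Dh(0)=0$ and $h=O(|x|^{1+\alpha_p})$ at infinity, then $h\in\cP$.
\end{lemma}

\begin{proof}
Let $h\not\equiv0$. By Lemma \ref{basic}, $|Dh|\le C(1+|x|)^{\alpha_p}$. The complex gradient $g=h_{x_1}-ih_{x_2}$ is quasiregular \cite{Ma}. By the Stoilow factorization, $g=\Phi\circ\chi$, where $\Phi$ is entire and $\chi$ is a quasiconformal homeomorphism of the plane. For large $|x|$, the quantity $|\chi(x)|$ lies between two positive powers of $|x|$; see \cite[Chapters 3 and 5]{AIM} for both facts. Hence $\Phi$ is a polynomial of some degree $d\ge1$, and $|x|$ is bounded by a power of $|g(x)|$ for large $|x|$.

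If $g(x_0)\ne0$ and $g$ is injective near $x_0$, then $\det D^2h(x_0)\ne0$. Indeed, $h$ is real analytic near $x_0$. The first nonaffine term of its Taylor series is a harmonic polynomial after a linear change of variables. If its degree were at least $3$, the local index of $g$ would be at least $2$.

For large $R$, the map $Dh$ is therefore a smooth connected $d$-sheeted covering of $\{\rho>R\}$. So $x$ is a smooth function of $\rho>R$ and $\theta\in\R/2\pi d\mathbb Z$. Since $Dh=\bar g$, the point $x$ winds $-1$ times around the origin as $\theta$ increases by $2\pi d$. The function $h^*=x\cdot Dh-h$ has polynomial growth in $\rho$. It satisfies $Dh^*=x$, and $\cH h^*=0$ by \eqref{legendre}.

Expand $h^*$ in the functions $e^{ij\theta/d}$. By the growth bound, only finitely many terms contain the powers $\rho^{\kappa(|j|/d)}$, $j\ne0$. The rest of $h^*$ consists of multiples of $1$ and $\rho^{2-p}$ and of decaying modes. It has bounded gradient for large $\rho$, by Parseval's identity and interior estimates.

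Since $|Dh^*|\to\infty$, there is a leading term $c\rho^{\kappa(\mu)}\cos\mu(\theta-\theta_0)$ with $c>0$ and $\kappa(\mu)>1$. Its gradient
\[
c\rho^{\kappa(\mu)-1}e^{i\theta}\big(\kappa(\mu)\cos\mu(\theta-\theta_0)-i\mu\sin\mu(\theta-\theta_0)\big)
\]
has winding number $d-\mu d$. Thus $\mu=1+1/d$, and $|x|$ is comparable to $\rho^{\kappa(\mu)-1}$. The bound $\rho\le C|x|^{\alpha_p}$ forces $\kappa(\mu)\ge\kappa(2)$, so $d=1$.

Consequently $Dh$ is a homeomorphism of the plane fixing $0$, and $\cH h^*=0$ for all $\rho>0$. As $\rho\to0$ we have $h^*\to0$ and $Dh^*\to0$, so $h^*=o(\rho)$. At infinity, $h^*=O(\rho^{\kappa(2)})$. The Fourier expansion therefore reduces to $c\rho^{\kappa(2)}\cos2(\theta-\theta_0)$, which means that $h\in\cP$.
\end{proof}

\section{The Liouville property for $p<2$ close to $2$}

We use the first variation at harmonic quadratic polynomials, which was studied for $p>2$ in \cite{LL,Oh}. For $p<2$ only its sign is needed. In dimensions three and four, Hessian estimates in explicit ranges of $p<2$ were obtained by another method in \cite{BDN}.

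\begin{lemma}\label{liouville3}
For each $n$, property \emph{(L)} holds if $p<2$ is close enough to $2$.
\end{lemma}

\begin{proof}
The smooth solutions of the usual regularized $p$-Laplace equation satisfy $|\Delta h|\le|p-2||D^2h|$. For $|p-2|$ small, the right-hand side is absorbed in the Calder\'on--Zygmund inequality, as in the proof of \cite[Theorem 9.11]{GT}. So $p$-harmonic functions satisfy
\begin{equation}\label{CZ}
\|h\|_{W^{2,4n}(B_1)}\le C(n)\|h\|_{L^\infty(B_2)},\qquad \Delta h=(2-p)\Delta_\infty^Nh\quad\text{a.e.},
\end{equation}
where $\Delta_\infty^Nh:=0$ on $\{Dh=0\}$. In particular, $h\in C^{1,3/4}_{\rm loc}$.

Suppose that $p_j\uparrow2$ and that $h_j\not\equiv0$ are entire $p_j$-harmonic functions of at most quadratic growth, with $h_j(0)=0$ and $Dh_j(0)=0$. The function $S_j(r):=r^{-2}\sup_{B_r}|h_j|$ is bounded as $r\to\infty$, and is $O(r^{-1/4})$ as $r\to0$.

\emph{Step 1.} We claim that, for any radii $r_j$, a subsequence of $h_j(r_jx)/(r_j^2S_j(r_j))$ converges in $C^1_{\rm loc}$ and in $W^{2,2}_{\rm loc}$ to $\frac12\langle Xx,x\rangle$, where $X\ne0$ is symmetric and $\tr X=0$.

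Let $s_j$ maximize $S_j(s)\min(s/r_j,r_j/s)^{1/2}$ over $s>0$. Then $v_j(x):=h_j(s_jx)/(s_j^2S_j(s_j))$ satisfies
\[
\sup_{B_1}|v_j|=1,\qquad \sup_{B_r}|v_j|\le r^2\max(r,r^{-1})^{1/2}\quad\text{for all }r>0 .
\]
By \eqref{CZ}, $\Delta v_j\to0$ in $L^2_{\rm loc}$, and a subsequence converges in $C^1_{\rm loc}$ and $W^{2,2}_{\rm loc}$ to a harmonic function with the same bounds. This function is a nonzero homogeneous quadratic polynomial. Hence $S_j(ts_j)/S_j(s_j)\to1$ for every $t>0$. It follows that $s_j/r_j\to1$, since otherwise moving $s_j$ by a fixed factor towards $r_j$ would increase the maximized quantity. The claim follows.

\emph{Step 2.} Put $Y(x):=x\otimes x-|x|^2I/n$ and $Q_j(r):=r^{-2}\int_{\partial B_1}h_j(rx)Y(x)\,dS$. Green's formula and \eqref{CZ} give
\[
rQ_j'(r)=(2-p_j)\int_{B_1}(\Delta_\infty^Nh_j)(rx)\,Y(x)\,dx .
\]
Since $Q_j$ is bounded as $r\to\infty$, there is $r_j$ such that
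\[
r_j\tr\big(Q_j(r_j)Q_j'(r_j)\big)\le\frac{2-p_j}{j}\tr\big(Q_j(r_j)^2\big).
\]
Divide by $(2-p_j)S_j(r_j)^2$ and apply Step 1. The matrices $Q_j(r_j)/S_j(r_j)$ converge to a positive multiple of $X$. The normalized infinity Laplacians of the rescaled functions converge in $L^1(B_1)$ to $g(x):=\langle X^3x,x\rangle/|Xx|^2$. Therefore
\[
\int_{B_1}g(x)\langle Xx,x\rangle\,dx\le0 .
\]

On the other hand, $g$ is homogeneous of degree $0$, the field $g(x)Xx$ is Lipschitz, and $\tr X=0$. By the divergence theorem,
\begin{align*}
(n+2)\int_{B_1}g\,\langle Xx,x\rangle\,dx&=\int_{\partial B_1}g\,\langle Xx,x\rangle\,dS=\int_{B_1}\langle Dg,Xx\rangle\,dx\\
&=2\int_{B_1}\frac{|X^2x|^2|Xx|^2-\langle X^2x,Xx\rangle^2}{|Xx|^4}\,dx .
\end{align*}
The last integral is positive by the Cauchy--Schwarz inequality, because $X$ has eigenvalues of both signs. This is a contradiction.
\end{proof}

\end{document}
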